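# Permanent storage beyond one bit per lethargic time in a time-delayed FitzHugh–Nagumo memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the FitzHugh–Nagumo model with delayed feedback can store many bits per spike, indefinitely and without a clock. Near the Andronov–Hopf point, the ringing that follows each spike locks the next one at any of a large number of distances. For small stiffness parameter $\varepsilon$, the resulting stable periodic orbits hold at least $(\tfrac12-o(1))\log_2(1/\varepsilon)$ bits per lethargic time.

---

A neuron that synapses onto itself [1] can keep a spike in circulation long after the stimulus has ended. Excitable photonic devices closed on a delay line behave in the same way [2,3]. Romeira, Avó, Figueiredo, Barland and Javaloyes [2] built such a regenerative memory and reduced it to a delayed FitzHugh–Nagumo (FHN) model. They identified its spikes numerically as temporal localized structures (LS). Since a spike occupies one lethargic time $T_l$, they estimated that a delay $\tau$ holds about $\tau/T_l$ bits.

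Here we show that the same equations exceed this estimate by a factor that diverges as $\varepsilon\to0$. Each stored word is an asymptotically stable periodic orbit, so the interaction between spikes does not erase it. The proof assumes nothing about the existence or the spectrum of the LS, and it is uniform in the length of the word.

Temporal LS are homoclinic orbits of an equation with an advanced argument. This description is due to Yanchuk, Ruschel, Sieber and Wolfrum [4], who computed the profile and spectrum of an FHN example numerically. The reappearance of periodic orbits at long delay gives a number of attractors proportional to $\tau$ [5,6], and hence only about $\log_2\tau$ bits. Irregular patterns are often transient, because repulsion equalizes the spacings. This was found for a microlaser [7] and for the slow regime of the device of Ref. [2] in Ref. [8]. The latter work also considered nonbinary symbols based on coexisting pulse shapes, and noted that their different speeds make such a code unstable. Exponentially many stable timing patterns are known for a phase oscillator with instantaneous delayed kicks [9].

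The locking of pulses by oscillatory tails is a classical idea in spatially extended systems [10–13], where LS have also been proposed for data storage [14]. Such tails were established for the FHN partial differential equation in Ref. [15], and bound states in delay systems were studied in Ref. [16]. We borrow this mechanism and the general strategy of reducing to pulse positions. Our contribution is the capacity bound. It requires constructing the delayed pulse and controlling all constants as $\varepsilon\to0$, well enough to fit a diverging number of locking distances into a vanishing fraction of $T_l$.

The model of Ref. [2] is

$$\dot V=V-\tfrac13V^3-I+\eta\,[I(t-\tau)-I],\qquad \dot I=\varepsilon(\beta+V),\tag{1}$$

with $T_l=3/\varepsilon$. We work in the excitable regime

$$\beta=(1+\alpha\sqrt\varepsilon)^{1/2},\qquad \eta=h\sqrt\varepsilon,\qquad 0<\alpha<2,\quad h\ge\tfrac12,\tag{2}$$

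with $\alpha$ and $h$ fixed. A spike is an upward crossing of $V=0$.

**Theorem.** *There are $\varepsilon_0,C>0$ with the following property. For $\varepsilon<\varepsilon_0$ and $L\ge C\ln(1/\varepsilon)$, there are times $T_0<\dots<T_M$ with*

$$M\ge L/C,\qquad T_{j+1}-T_j\ge\frac1{C\sqrt\varepsilon},\qquad T_M\le(1+o(1))\,T_l+\frac{2L}{\sqrt\varepsilon}.$$

*Take any delay $\tau$ and any word $j_1\dots j_m$ over $\{0,\dots,M-1\}$ with*

$$1\le m\le \tau/T_M-C\sqrt\varepsilon\,T_M .$$

*Then Eq. (1) has an orbitally asymptotically stable periodic solution of period $\tau+O(\varepsilon^{-1/2})$ whose successive interspike intervals, rounded to the nearest $T_j$, are*

$$T_{j_1},\dots,T_{j_m},T_M,\dots,T_M .$$

The final block of intervals $T_M$ fills the delay line and marks where the word begins. Different words therefore give different orbits. Choosing $L=\varepsilon^{-1/2}/\ln(1/\varepsilon)$ gives $T_M\le(1+o(1))T_l$ and $\log_2M\ge(\frac12-o(1))\log_2(1/\varepsilon)$. Counting the $M^m$ words yields the capacity.

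**Corollary.** *As $\varepsilon\to0$, uniformly for $\tau\ge\varepsilon^{-2}$,*

$$\log_2\#\{\text{stable periodic orbits}\}\ \ge\ \Big(\tfrac12-o(1)\Big)\frac{\tau}{T_l}\,\log_2\frac1\varepsilon .\tag{3}$$

The mechanism can be described informally. After a spike, the neuron rings with a period of order $\varepsilon^{-1/2}$, much shorter than $T_l$. The ringing advances or retards the response to the next delayed pulse, by an amount $g(d)$ that oscillates with the gap $d$. A pattern repeats if $g$ takes the same value on all gaps, and it restores itself if $g'>0$ on each. Every ringing period thus supplies one symbol. The proof is given in Methods A–D.

The constant $\frac12$ is optimal for codes that use at most $n_1=\tau/T_l$ spikes and read their times to a fixed fraction of the ringing period. Such a code has $n_2=O(\tau\sqrt\varepsilon)$ slots, so it has at most $(en_2/n_1)^{n_1}$ words, which matches (3) to leading order. We do not claim an upper bound on all attractors of Eq. (1).

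The theorem is asymptotic and concerns the noise-free model. The values $\varepsilon=0.05$, $\eta=0.18$, $\beta=1.1$ of Ref. [2] correspond to $\alpha\approx0.94$ and $h\approx0.80$, which satisfy (2), but we have not estimated $\varepsilon_0$. The restoring force is roughly $e^{-\alpha L/2}$, so large alphabets are weakly locked. With $L=C\ln(1/\varepsilon)$ the force is at least a power of $\varepsilon$, and the gain over $\tau/T_l$ still diverges, at least like $\log_2\ln(1/\varepsilon)$.

In conclusion, the lethargic time does not limit this regenerative memory to one bit per spike. The tail interaction that can erase a pattern elsewhere in parameter space supplies, in the regime (2), a large alphabet of self-restoring intervals.

## Method

### A. The single pulse

Put $\nu=\sqrt\varepsilon$, $s=\nu t$ and $x=(I-I_s)/\varepsilon$, where $I_s=\beta^3/3-\beta$. Then $x'=(V+\beta)/\nu$, and Eq. (1) becomes

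$$x''-F(x')+x=\eta[x(s-\nu\tau)-x],$$

$$F(v)=-\alpha v+\mathcal N(v),\qquad \mathcal N(v)=\beta v^2-\tfrac13\nu v^3 .$$

Write $S_\delta x=x(\cdot+\delta)$. As in Ref. [4], a function of period $\nu\tau+\delta$ is a solution exactly when

$$x''-F(x')+x=\eta(S_\delta-1)x.\tag{4}$$

Fix a small $\kappa\in(0,\alpha/4)$, specified in Method C, and set $K=1/\kappa$ and $\lambda=\alpha/2-\kappa$. Constants $C$ depend only on $\alpha,h,\kappa$, and $o(1)$ refers to $\nu\to0$.

Consider the driven system for $z=(y,v)$,

$$v'=F(v)-y=:a,\qquad y'=(1+\eta)v-u=:b .\tag{5}$$

With $V=\nu v-\beta$, it implies

$$a'+ca=-b,\qquad c:=-F'(v)=(V^2-1)/\nu .\tag{6}$$

If $u=\eta S_\delta v$ and $z$ decays exponentially at $-\infty$, then $X=\int_{-\infty}^s v$ satisfies $X-y=\eta(S_\delta-1)X$ and solves (4).

**The limit system.** Take $\nu=0$ and a constant input $u=U$. Put $\xi=y+\alpha U-U^2$ and $E=e^{-\xi}$. Then

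$$E''+(\alpha-2U)E'+E\ln E=0 .$$

Its energy is the usual first integral of canard theory [17]:

$$\mathcal H=\tfrac12E'^2+\tfrac12E^2\ln E-\tfrac14E^2=\tfrac12E^2\big(\xi'^2-\xi-\tfrac12\big),\qquad \mathcal H'=(2U-\alpha)E'^2 .$$

For $U=0$, LaSalle's principle shows that every state with $\mathcal H<0$ tends to $z=0$.

For $U=3h$ and $z(0)=0$, we have $E'(0)>0$. Also $\mathcal H(0)>0$, because $U(2U-\alpha)>\frac12$, and $\mathcal H$ is nondecreasing. The function $E$ cannot increase forever. An infinite limit is excluded by $(E'/E)'\le(2U-\alpha)^2/4-\ln E$. A finite limit would give $E'\to0$ while $E''$ tends to a negative number.

At the turning point the potential energy is positive and exceeds its value at every smaller $E$. Hence $E$ then decreases to zero at a finite time $\delta_*$, with $E'(\delta_*)<0$. Consequently $v\sim(\delta_*-s)^{-1}$ and $y=O(\ln v)$.

**Lemma 1.** *For small $\nu$, Eq. (5) has a solution with $u=\eta S_{\delta_0}v$ and $C^{-1}\le\delta_0\le C$ that passes through the stages (i)–(iv) below. It satisfies $|z|=o(1)e^{Ks}$ for $s\le0$. There is $\ell=(3+o(1))/\nu$ such that, with*

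$$w(s)=\min\{e^{Ks},\,1,\,e^{-\lambda(s-\ell)}\},$$

*we have $|u|+\nu|v|\le Cw$ and $|X|+|a|+|a'|\le C\nu^{-3}w$.*

*Proof.* We choose, in this order, a large $R\ge\max(30,8h,3/\alpha)$, a small $\theta$, a large $\Lambda$, and a small $\nu$. Let $s_c=\delta_*+1$. Let $\mathcal U_\theta$ be the convex set of continuous inputs with

$$|u|\le4h,\qquad |u|\le\theta e^{Ks}\ \ (s\le-\theta),\qquad |u-3h|\le\theta\ \ (\theta\le s\le s_c).$$

For $u\in\mathcal U_\theta$, a contraction argument gives a unique solution of (5) with $|z|\le C\theta e^{Ks}$ on $s\le0$. Continue it forward, truncating $u$ to $[-\Lambda\eta|z|,\Lambda\eta|z|]$ for $s\ge s_c$. Wherever $|v|\ge R$ we have $b/v\in[\frac12,2]$.

*(i) Ignition.* Comparison with the limit system gives $s_1\in(0,\delta_*)$ such that $|z|\le C$ up to $s_1$, with $v(s_1)\in[R,3R]$ and $|y(s_1)|\le R^2/20$. While $v\le1/\nu$ and $|y|\le v^2/10$, we have $a\ge v^2/2$ and $0<dy/dv\le4/v$. The bound on $y$ therefore persists. So $v$ reaches $1/\nu$ at a time $\delta<s_c$, and

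$$a\ge v^2/2,\qquad \delta-s\le2/v,\qquad c\le-1\qquad\text{on }[s_1,\delta].\tag{7}$$

*(ii) Excursion.* With $J=I_s+\varepsilon y$, Eq. (5) reads

$$\dot V=V-\tfrac13V^3-J,\qquad \dot J=\varepsilon\,(V+1+O(\nu)),$$

and at $s=\delta$ we have $(V,J)=(0,-\frac23)+o(1)$. Outside any fixed neighbourhood of the cubic, $|\dot V|$ is bounded below while $\dot J=O(\varepsilon)$. The standard trapping argument for relaxation orbits [18] thus applies uniformly in $u$.

Up to $o(1)$, the orbit jumps to $V=2$, follows the right branch to $V=1$, jumps to $V=-2$, and follows the left branch towards $V=-1$. The slow times $\varepsilon t$ along the two full branches are the integrals of $(1-V^2)/(V+1)$, namely $\frac12$ and $\frac52$. Let $s_2$ be the time at which $V$ returns to $-\frac32$ on the left branch.

*(iii) Recovery.* For $v\le-R$ we have $2|v|\le c\le4|v|$, so $-b/c\in[\frac18,1]$. By (6), $a$ relaxes towards this interval at rate $c$. Thus $a\in[\frac19,2]$ from $s_2$ until the time $\ell$ at which $v=-R$. For any fixed small $\theta'$, the passage from $v=-\theta'/\nu$ to $-R$ takes at most $9\theta'/\nu$. Together with (ii), this gives $\ell=(3+o(1))/\nu$.

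*(iv) Ringing.* At $s=\ell$ we have $y=F(-R)-a>R^2$. So $z(\ell)$ lies in a fixed compact subset of $\{\mathcal H<0\}$ for $U=0$. Because of the truncation, (5) differs from that limit system by $O(\nu|z|)$ on bounded sets. Hence $z\to0$, with

$$y'=v+O(\nu|z|),\qquad v'=-\alpha v-y+O(|z|^2),\tag{8}$$

$$C^{-1}e^{-(\alpha/2+\kappa)(s'-s)}\le\frac{|z(s')|}{|z(s)|}\le Ce^{-\lambda(s'-s)}\qquad(\ell\le s\le s').\tag{9}$$

The constant in (9) is independent of $\Lambda$ once $\nu$ is small.

*Fixed point.* Set $\hat u=\eta S_\delta v$. By (ii), $|\hat u|\le4h$. For each fixed $\theta'>0$, Eq. (7) gives $|\hat u|\le\eta C_{\theta'}e^{Ks}$ on $s\le-\theta'$, and (ii) gives $\hat u=3h+o(1)$ on $[\theta',s_c]$. So $\hat u\in\mathcal U_{\theta'}$ for small $\nu$.

The map $u\mapsto\hat u$ is continuous for locally uniform convergence, since the crossing that defines $\delta$ is transverse. Its image is equi-Lipschitz. The Schauder–Tychonoff theorem gives a fixed point in $\mathcal U_\theta$, whose $\delta$ we call $\delta_0$. Since $\theta'$ is arbitrary, $|z|=o(1)e^{Ks}$ on $s\le0$.

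It remains to remove the truncation. We have $|v(s+\delta_0)|\le C|z(s)|$ for $s\ge s_c$, with $C$ independent of $\Lambda$. On $[s_c,s_2]$ this holds because $|z|\ge1/(C\nu)$, and afterwards it follows from (iii) and (9). For $\Lambda>C$ the truncation is therefore inactive. The stated bounds follow from (i)–(iv), (5) and (6). ∎

### B. Linearization about the pulse

From now on $v,a,c,u,z$ belong to this pulse. Let $C^n_w$ have the norm $\sum_{i\le n}\sup|\varphi^{(i)}|/w$. For $|\zeta|\le2$ define

$$\mathcal K_{\zeta,\delta}=\partial^2+\alpha\partial+1-\eta(\zeta S_\delta-1),\qquad P=\partial^2+c\,\partial+1,$$

$$\mathcal L_\zeta=\mathcal K_{\zeta,\delta_0}-\mathcal N'(v)\partial=P-\eta(\zeta S_{\delta_0}-1).$$

Since $\lambda<\alpha/2$, a Neumann series inverts $\mathcal K_{\zeta,\delta}:C^2_w\to C^0_w$ for bounded $\delta$. The same holds for the weights $1$ and $1+|s|$. With $q=u-\eta v$, Eq. (6) gives

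$$Pv=q,\qquad \mathcal L_\zeta v=(1-\zeta)u.\tag{10}$$

**Lemma 2.** *For $f\in C^0_w$ there is a unique pair $r=\mathcal R_\zeta f\in C^2_w$, $\psi_\zeta f\in\mathbb C$ with*

$$\mathcal L_\zeta r=f-(\psi_\zeta f)\,q,\qquad r'(\delta_0)=0 .$$

*Both maps are analytic in $\zeta$ and real for real $\zeta$, and $\|\mathcal R_\zeta\|\le C\nu^{-2}$. The same holds with $w$ replaced by $1$. Moreover,*

$$\psi_\zeta f=\int_{-\infty}^{\delta_0}Zf\,ds+O(\nu\|f\|_\infty),\qquad \psi_\zeta u=1+O(\nu),\tag{11}$$

*where $Y'=Z$, $Z'=cZ-Y$, $\int_{-\infty}^{\delta_0}|Z|\le C$ and $C^{-1}\le|(Y,Z)(0)|\le C$.*

*Proof.* Let $Gf$ be the solution of $P\varphi=f$ that is bounded at $-\infty$. Fix $Y(\delta_0)=0$ and $Z(\delta_0)=1/a(\delta_0)$. The identity

$$(Z\varphi'+Y\varphi)'=Z\,P\varphi\tag{12}$$

shows that $\Theta f:=\int_{-\infty}^{\delta_0}Zf$ equals $(Gf)'(\delta_0)/a(\delta_0)$. In particular $\Theta q=1$.

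On $[s_1,\delta_0]$ we have $Z'=cZ+\int_s^{\delta_0}Z$. Continuing backward from $\delta_0$ and using (7), we see that $Z$ is positive and decreasing, so $|Y|\le(\delta_0-s)Z$. Equation (12) with $\varphi=v$ gives

$$1=Za+Yv+\int_s^{\delta_0}Zq .$$

By (7), $Za\in[\frac12,2]$ and $Z\le4/v^2$ on this interval. For $s\le s_1$, the function $c-\alpha$ is bounded by $Ce^{Ks}$. This gives the stated bounds on $(Y,Z)$ and $\int_{-\infty}^{\delta_0}|Zv|\le C$. Hence $\Theta u=1+O(\nu)$.

Put $G_0f=G(f-(\Theta f)q)$. We claim that, for $\|f\|\le1$, the function $\varphi=G_0f$ obeys

$$|\varphi|\le Cw,\qquad |\varphi'|\le Cw/\nu.\tag{13}$$

Write $\tilde f=P\varphi$, so that $|\tilde f|\le Cw$ and $\varphi'(\delta_0)=0$.

*Up to $\delta_0$.* Variation of constants gives $|\varphi|+|\varphi'|\le Cw$ for $s\le s_1$. On $[s_1,\delta_0]$ we have $c<0$, so backward integration gives $|\varphi'|\le(\delta_0-s)\sup|\tilde f-\varphi|$. As $\delta_0-s_1\le2/R$, both $\varphi$ and $\varphi'$ remain bounded.

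*From $\delta_0$ to $s_2$.* Let $A'+cA=1$ with $A(\delta_0)=0$. Then

$$|\varphi'(s)|\le A(s)\Big(C+\sup_{[\delta_0,s]}|\varphi|\Big).$$

By Gronwall's inequality it suffices to show that $\int A\le C$, $A\le C/\nu$ and $A(s_2)\le C$. We use $|c|\le4/\nu$ throughout.

- The rise to $V=\frac32$ lasts $O(\nu)$, and $c\ge1/\nu$ while $V\ge\frac32$. So $A=O(\nu)$ over this stretch, whose length is $O(1/\nu)$.
- From the maximum of $V$ down to $V=0$, Eq. (6) gives $a<0$ and $|a|'+c|a|=b\ge1/(2\nu)$. The descent to $V=\frac32$ takes at least $\nu/C$, so $|a|\ge1/C$ there. Comparison then gives $A\le C\nu|a|\le C/\nu$ down to $V=0$. On this stretch $\int\nu|a|=\frac32$.
- The fall from $V=0$ to $-\frac32$ lasts $O(\nu)$, so $A\le C/\nu$ there.
- Afterwards $c\ge1/\nu$ for a time of order $1/\nu$, and $A$ relaxes at this rate to $O(\nu)$.

These four estimates prove the three bounds on $A$.

*From $s_2$ to $\ell$.* Here $c\ge2$. With $\varphi_1=\varphi+\varphi'$,

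$$\varphi'=\varphi_1-\varphi,\qquad \varphi_1'=-(c-1)\varphi_1+(c-2)\varphi+\tilde f .$$

Every square $|\varphi|,|\varphi_1|\le C'$ with $C'\ge\sup|\tilde f|$ is forward invariant.

*After $\ell$.* By (9), $\int_\ell^\infty|c-\alpha|\le C$, so variation of constants completes (13). The argument for the weight $1$ is identical.

The problem in the lemma is equivalent to

$$r=G_0[f+\eta(\zeta S_{\delta_0}-1)r],\qquad \psi_\zeta f=\Theta[f+\eta(\zeta S_{\delta_0}-1)r].$$

By (13), a Neumann series of ratio $O(\nu)$ solves it in $C^0_w$. The differential equation then bounds $r''$. ∎

Since $\mathcal L_1v=0$, uniqueness also gives $\psi_1\mathcal L_1=0$.

### C. Trains with prescribed gaps

Let $L\ge K\ln(1/\nu)$, $\vartheta=e^{-\alpha L/2}$ and $\rho=\kappa\alpha L/2$. We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le e^{n\kappa L}B$ for small $\nu$, where $n$ is an absolute integer. In particular $C\nu^{-3}\lesssim1$. Only finitely many such estimates occur, and none depends on the number of pulses. We fix $\kappa$ so that $n\kappa<\alpha/4$ for all of them. Then $\tilde O(\vartheta^{1/2})=o(1)$.

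Take times $t_k$, $k\in\mathbb Z$, with $N$-periodic gaps

$$d_k=t_k-t_{k-1}\in\mathcal W:=[\ell+L,\ \ell+(1+\kappa)L].$$

Let $\chi_*$ be a smooth step from $0$ on $s\le-1$ to $1$ on $s\ge0$, and let $\chi=\chi_*(\cdot+\rho)$. The functions $\chi_k=\chi(\cdot-t_k)-\chi(\cdot-t_{k+1})$ sum to one. Put $w_k=w(\cdot-t_k)$. From the definition of $w$,

$$\begin{aligned}&w_k\gtrsim\vartheta,\quad w_{k\pm1}\lesssim\vartheta,\quad w_kw_{k+1}\lesssim\vartheta^2,\quad \sum_{|j-k|\ge2}2^{|j-k|}\sup w_j\lesssim\vartheta^2&&\text{on }\operatorname{supp}\chi_k,\\ &w_k\lesssim\vartheta&&\text{where }\chi_k\ne1 .\end{aligned}\tag{14}$$

Equations with index $k$ are written in the local time $s-t_k$.

Let $\delta=\delta_0+\Delta$ with $\Delta\lesssim\vartheta$. We seek

$$x=\sum_k(X+r_k)(\cdot-t_k),\qquad r_{k+N}=r_k .$$

This solves (4) if $\mathcal K_{1,\delta}(X+r_k)=\chi_k\mathcal N(x')$ for all $k$, that is, if $\mathcal L_1r_k=f_k$ with

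$$f_k=\eta(S_\delta-S_{\delta_0})(X+r_k)+\chi_k\mathcal N(x')-\mathcal N(v)-\mathcal N'(v)r_k' .$$

The polynomial $\mathcal N$ vanishes to second order. So (14) gives $f_k=\tilde O(\vartheta)$ in $C^0_w$ at $r=0$. It also gives a Lipschitz constant $\tilde O(\vartheta^{1/2})$ on the ball $\sup_k\|r_k\|_{C^2_w}\le\vartheta^{1/2}$. Hence $r_k=\mathcal R_1f_k$ has a unique solution in this ball. It is $\tilde O(\vartheta)$ and depends continuously on the gaps and on $\Delta$.

Using (14) again, now in the unweighted norm,

$$f_k=\Delta\,u+\chi\,\mathcal N'(v)\,v(\cdot+d_k)+\tilde O(\vartheta^2).$$

The remaining conditions $\psi_1f_k=0$ therefore read

$$g(d_k)=-(\psi_1u)\Delta-e_k,\qquad g(d):=\psi_1[\chi\,\mathcal N'(v)\,v(\cdot+d)],\tag{15}$$

where the errors $e_k=\tilde O(\vartheta^2)$ are continuous in the gaps and in $\Delta$.

**Lemma 3.** *There are $p\ge1/C$ and zeros $D_0<\dots<D_M$ of $g$, with $M\ge L/C$, such that the intervals $|d-D_j|\le2p$ are disjoint and lie in $\mathcal W$. On each of them,*

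$$C^{-1}|z(D_j)|\le g'(d)\le C|z(D_j)| .$$

*Proof.* For $\phi=X(\cdot+d)$ and $\phi=v(\cdot+d)$, the number $\psi_1[\chi\mathcal N'(v)\phi']$ equals $g(d)$ and $g'(d)$ respectively. Adding $\mathcal L_1(\chi_*\phi)$ to the argument does not change this number, and turns the argument into

$$\mathcal K_{1,\delta_0}(\chi_*\phi)+\mathcal N'(v)\,[\chi\phi'-(\chi_*\phi)'] .$$

The second term vanishes for $s\ge0$. For $s\le0$ it is $o(|z(d)|)$, by (9), $v=o(1)e^{Ks}$ and $K>2$. By (6) and (8), the first term is $o(|z(d)|)$ outside $[-1,0]$, and on $[-1,0]$ it equals $P(\chi_*\phi)+o(|z(d)|)$. Write $(Y_0,Z_0)=(Y,Z)(0)$. Equations (11) and (12) give the value $Y_0\phi(0)+Z_0\phi'(0)+o(|z(d)|)$, so

$$\begin{pmatrix}g\\ g'\end{pmatrix}=\begin{pmatrix}Y_0&Z_0\\-Z_0&Y_0-\alpha Z_0\end{pmatrix}z(d)+o(|z(d)|).$$

The determinant is at least $(1-\alpha/2)(Y_0^2+Z_0^2)\ge1/C$. By (8), $z$ rotates on $\mathcal W$ with angular speed between $1-\alpha/2-o(1)$ and $1+\alpha/2+o(1)$. Thus $g$ has an upward zero in every subinterval of length $C$, and $g'$ is comparable to $|z|$ on a neighbourhood of fixed size. Two such neighbourhoods cannot overlap, since $g$ would then increase between two zeros. ∎

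*Existence of the orbits in the theorem.* Set $T_j=D_j/\nu$. Append to the word as many symbols $M$ as fit, say $n_0$, so that $N=m+n_0$ and

$$0\le\nu\tau+\delta_0-\sum_{k=1}^N D_{j_k}<D_M .\tag{16}$$

By (9), $|z(D_j)|\ge|z(D_M)|/C$. We can therefore choose $\Delta_0=|z(D_M)|/C_1$ such that $\pm g(D_j\pm p)\ge2\Delta_0$ for all $j$. Equation (9) also gives $\vartheta\lesssim\Delta_0\lesssim\vartheta$, so $e_k=o(\Delta_0)$.

Consider the box $|d_k-D_{j_k}|\le p$, $|\Delta|\le\Delta_0$. On it, the right side of (15) has a unique preimage $\hat d_k\in(D_{j_k}-p,D_{j_k}+p)$ under $g$. So $d_k-\hat d_k$ has opposite signs on the two faces $d_k=D_{j_k}\pm p$.

On the faces $\Delta=\pm\Delta_0$, the quantity $\mp(\hat d_k-D_{j_k})$ is positive for every $k$. For the appended symbols it is at least a constant $1/C_2$. The restriction on $m$, with a large enough $C$, ensures $n_0\ge C_2D_M$. By (16), $\nu\tau+\delta-\sum\hat d_k$ then has opposite signs on these two faces.

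The Poincaré–Miranda theorem gives a common zero of these $N+1$ continuous functions. There (15) holds and $x$ has period $T=\nu\tau+\delta$, so $x$ yields a solution of Eq. (1). The single pulse crosses $V=0$ upward exactly once, and all its crossings are transverse. Hence the scaled interspike intervals are $d_k+o(1)$, and they round to $D_{j_k}$.

### D. Stability

We use the following standard result [19]. A periodic orbit of a retarded equation is orbitally asymptotically stable if its Floquet multiplier $1$ is algebraically simple and all other multipliers lie inside the unit circle.

Put $c_x=-F'(x')$ and embed the variational equation in the family

$$\varphi''+c_x\varphi'+(1+\eta)\varphi=\theta\eta\,\varphi(s-\nu\tau),\qquad0\le\theta\le1.\tag{17}$$

Since $T>\nu\tau$, the monodromy operators are compact. They are norm continuous in $\theta$, so their spectral radius is continuous. It suffices to prove three statements:

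- (a) The spectral radius is less than one at $\theta=0$.
- (b) A multiplier $\mu$ with $|\mu|=1$ occurs only for $\theta=\mu=1$, with eigenfunction $x'$.
- (c) This eigenfunction has no generalized eigenfunction.

*Proof of (a).* By (10) and (11), $\mathcal L_0$ has the right inverse

$$f\mapsto\sigma v+\mathcal R_0(f-\sigma u),\qquad \sigma=\psi_0f/\psi_0u,$$

of norm $\tilde O(1)$. On $[t_k-1,t_{k+1}-\rho]$ we have $c_x-c=\tilde O(\vartheta)$. Extend this difference with compact support and the same bound. The correspondingly perturbed operator still has a right inverse of norm $\tilde O(1)$.

Let $\varphi$ solve the perturbed homogeneous equation with unit data at $t_k$. The image of $\chi_*\varphi$ is bounded and supported in $[-1,0]$. The right inverse maps this image back to $\chi_*\varphi$, because a homogeneous solution bounded at $-\infty$ vanishes. So $|\varphi|+|\varphi'|\lesssim w_k$, which is $\tilde O(\vartheta)$ at $t_{k+1}-\rho$.

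From there to $t_{k+1}$ we have $c_x=\alpha+o(1)>0$, so $\varphi'^2+(1+\eta)\varphi^2$ decreases. The transition matrix across every gap is therefore $\tilde O(\vartheta)$, which proves (a).

*Reduction to the pulse shifts.* Let $\varphi$ solve (17) with $\varphi(s+T)=\mu\varphi(s)$ and $|\mu|=1$. Then

$$\mathcal K_{\zeta,\delta}\varphi=\mathcal N'(x')\varphi',\qquad \zeta=\theta/\mu .\tag{18}$$

Define $\varphi_k=\mathcal K_{\zeta,\delta}^{-1}[\chi_k\mathcal N'(x')\varphi']\in C^2_w$. These pieces sum to $\varphi$, since $\mathcal K_{\zeta,\delta}$ is injective on bounded functions. They satisfy $\mathcal L_\zeta\varphi_k=\sum_j\mathcal E_{kj}\varphi_j$, where

$$\mathcal E_{kk}=\eta\zeta(S_\delta-S_{\delta_0})+[\chi_k\mathcal N'(x')-\mathcal N'(v)]\partial,$$

$$\mathcal E_{kj}=\chi_k\mathcal N'(x')\,S_{t_k-t_j}\partial\qquad(j\ne k).$$

We measure matrices indexed by $\mathbb Z$ in the submultiplicative norm $\sum_i2^{|i|}\sup_k\|\mathcal E_{k,k+i}\|$. By (14), $\mathcal E=\tilde O(\vartheta)$, with entries acting from $C^2_w$ to $C^0_w$.

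Put $\sigma_k=\varphi_k'(\delta_0)/a(\delta_0)$ and $v_\zeta=v-(1-\zeta)\mathcal R_\zeta u$. Apply Lemma 2 and (10) to $\varphi_k-\sigma_kv$. This gives $(\varphi_k)=(1-\mathcal R_\zeta\mathcal E)^{-1}(\sigma_kv_\zeta)$, so $\sigma$ determines $\varphi$. It also gives

$$(1-\zeta)(\psi_\zeta u)\,\sigma=H(\zeta)\sigma,\qquad H(\zeta)=\psi_\zeta\,\mathcal E\,(1-\mathcal R_\zeta\mathcal E)^{-1}v_\zeta .\tag{19}$$

The matrix $H=\tilde O(\vartheta)$ is $N$-periodic, analytic for $|\zeta|<2$, and real at $\zeta=1$.

Since $\psi_1$ is bounded in the unweighted norm, (14) determines the off-diagonal part of $H(1)$ up to $\tilde O(\vartheta^2)$. It consists of the entries $\gamma_k=g'(d_k)$ in positions $(k,k-1)$. By Lemma 3 and (9), $\gamma_k>0$ and $\vartheta\lesssim\gamma_k\lesssim\vartheta$.

The diagonal is fixed by translation invariance. The solution $\varphi=x'$ at $\zeta=1$ has the pieces

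$$v+r_k'-\mathcal K_{1,\delta}^{-1}[\chi_k'\mathcal N(x')].$$

By (14), its shifts are $\sigma_k^*=1+\tilde O(\vartheta)$. Rescale $\sigma_k$ by $\sigma_k^*$. This changes $H$ by $\tilde O(\vartheta^2)$ and makes the rows of $H(1)$ sum to zero.

Write $(\nabla\sigma)_k=\sigma_k-\sigma_{k-1}$ and $\Gamma=\operatorname{diag}(\gamma_k)$. Telescoping the differences $\sigma_j-\sigma_k$ gives $H(1)=-B\nabla$, with a real matrix $B=\Gamma+\tilde O(\vartheta^2)$. Equation (19) becomes

$$\nabla\sigma=-(1-\zeta)Q(\zeta)\sigma,\qquad Q(\zeta)=B^{-1}\Big[\psi_\zeta u-\frac{H(\zeta)-H(1)}{1-\zeta}\Big].\tag{20}$$

For $|\zeta|\le1$, Eq. (11) and Cauchy's estimates give

$$Q(1)=(\psi_1u)\Gamma^{-1}+\tilde O(1),\qquad Q(\zeta)-Q(1)=\tilde O\big(|1-\zeta|/\vartheta\big),\qquad Q(\zeta)^{-1}=\tilde O(\vartheta).\tag{21}$$

*Proof of (b).* We have $\sigma_{k+N}=\mu\sigma_k$ with $|\mu|=1$. In the Hermitian product over one period,

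$$\operatorname{Re}\langle\nabla\sigma,\sigma\rangle=\tfrac12\|\nabla\sigma\|^2 .$$

The positive diagonal of $Q(1)$ dominates, so $\operatorname{Re}\langle Q(1)\sigma,\sigma\rangle\ge0$. Because $Q(1)$ is real,

$$\operatorname{Im}\langle Q(1)\sigma,\sigma\rangle=\sum_{k=1}^N\sum_{j\ne k}Q(1)_{kj}\operatorname{Im}[(\sigma_j-\sigma_k)\bar\sigma_k]\lesssim\|\sigma\|\,\|\nabla\sigma\| .$$

Equations (20) and (21) also give $|1-\zeta|\,\|\sigma\|\lesssim\vartheta\|\nabla\sigma\|$. Now pair (20) with $\sigma$ and use $\operatorname{Re}(1-\zeta)\ge0$:

$$\|\nabla\sigma\|^2\lesssim|1-\zeta|\,\|\sigma\|\,\|\nabla\sigma\|+\vartheta^{-1}|1-\zeta|^2\|\sigma\|^2\lesssim\vartheta\,\|\nabla\sigma\|^2 .$$

Hence $\nabla\sigma=0$ and $(1-\zeta)\sigma=0$, for every $N$. A nonzero $\varphi$ therefore requires $\zeta=1$, that is $\theta=\mu=1$, and a constant $\sigma$. So $\varphi$ is a multiple of $x'$.

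*Proof of (c).* A generalized eigenfunction would solve (17) at $\theta=1$ with $\varphi(s+T)=\varphi(s)+x'(s)$. To first order in an auxiliary parameter $\omega$, the function $x'+\omega\varphi$ then solves (18) with $\zeta=1-\omega$ and has multiplier $1+\omega$.

The reduction above is analytic in $\zeta$, and all its operators act on functions and sequences of linear growth. It therefore holds to first order in $\omega$. The shifts are $1+\omega\sigma^{(1)}_k$, with

$$\sigma^{(1)}_{k+N}=\sigma^{(1)}_k+1,\qquad \nabla\sigma^{(1)}=-Q(1)\mathbf 1 .$$

The entries of $\nabla\sigma^{(1)}$ sum to $1$ over a period. By (21), every entry of $-Q(1)\mathbf 1$ is negative. This contradiction proves (c) and completes the proof of the theorem. ∎
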